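# Provable Polynomial Scaling for Diagonalizing Every Sparse Spin Hamiltonian by Pauli Product Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commeau observed numerically that polynomially many Pauli product rotations bring the 1D transverse field Ising model within a fixed relative error of a spin-z form. We prove polynomial scaling, in the same error measure, for every Hamiltonian. If $H$ is a sum of $L$ Pauli products, a classical randomized algorithm running in polynomial time outputs $\mathrm{poly}(L,1/\epsilon)$ rotations that leave off-diagonal weight at most $\epsilon$. It uses no ancillas and assumes no gap, geometry or integrability. For $k$-body interactions and fixed $\epsilon$, the number of rotations is $O(L)$, the spin-z form has a bounded number of terms, and both are computed classically in polynomial time. For the Ising chain the optimal number of rotations is $\Theta(n)$. The exponents of $1/\epsilon$ in our bounds are large.

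**Contents.** 1 Introduction; 2 Preliminaries; 3 Results; 4 Algorithm Design; 5 Discussion; 6 Conclusion; A Supplementaries.

## 1 Introduction

A many-particle Hamiltonian usually has a short description, while its eigenbasis has no obvious one. To diagonalize it by elementary operations is to find simple unitaries $U_j$ and a sum $D$ of products of $Z$ matrices with
$$U^\dagger HU=D+\text{residue},\qquad U=U_1U_2\cdots U_{n_{\rm rot}} .$$
Commeau [1] took each $U_j$ to be a rotation generated by one Pauli product, and measured the residue in the relative Frobenius norm. For Ising chains of 3 to 22 spins he found that $n_{\rm rot}$ and the number of terms of $D$ appeared to grow polynomially. He asked whether all Hamiltonians with bounded-body interactions can be diagonalized this way, and whether a classical algorithm can do it in polynomial time.

The known polynomial bounds need algebraic structure. They cover free fermions, including the Ising chain [2, 3], Hamiltonians generating a Lie algebra of polynomial dimension [4–6], and free fermions in disguise [7]. Ko et al. [8] treat Hamiltonians whose diagonalizing unitary has a sparse Pauli expansion, under a convergence assumption. For general Hamiltonians, variational methods [9] have no guarantee, and double-bracket circuits [10] grow exponentially with the number of iterations. On a $d$-dimensional lattice one can also discard the bonds between boxes of side $O(1/\epsilon)$ and diagonalize each box. This costs $n\,2^{O(\epsilon^{-d})}$ rotations and fails on expanders or with all-to-all couplings. We know of no earlier polynomial bound for general $k$-body Hamiltonians, even at fixed $\epsilon$.

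We prove such a bound for every sum of polynomially many Pauli products, and for inverse-polynomial $\epsilon$. We do not analyze the greedy choice of rotations in [1]. Our rotations follow a slow path from a diagonal Hamiltonian, through a random one, to $H$. There is no useful gap on this path and individual eigenvectors are lost. We show that the position of a state in the ordered spectrum is nevertheless nearly conserved. This is a quantum version of the ergodic adiabatic invariant of classical mechanics [11]. Its proof, with polynomial bounds and with the ergodicity proved rather than assumed, is our main technical contribution.

Section 2 fixes notation, Section 3 states the results, and Section 4 gives the algorithm. Sections 5 and 6 discuss what remains open and conclude. The formal statements and all proofs are in the Supplementaries.

## 2 Preliminaries

Let $N=2^n$ and $\tau=N^{-1}\operatorname{Tr}$. We write $\|M\|_q=\tau(|M|^q)^{1/q}$, and $\|M\|$ for the operator norm. For random matrices, $\|M\|_{\mathbb E}=(\mathbb E\|M\|_2^2)^{1/2}$. The letter $C$ denotes absolute constants, and $C_k$ constants depending only on $k$.

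As in [1], $\Gamma^{p,q}$ with $p,q\in\mathbb F_2^n$ are the Hermitian Pauli products. The vector $p$ marks the spins carrying $X$ or $Y$. These matrices are orthonormal for $\tau$, and the diagonal ones are those with $p=0$. A *rotation* is a unitary $e^{i\phi\Gamma^{p,q}}$. It can be built from $O(n)$ one- and two-qubit gates.

The input is $H=\sum h_{p,q}\Gamma^{p,q}$ with $L$ nonzero real coefficients. Unless stated otherwise we scale it so that $\|H\|_2=1$. It is *$k$-local* if each term acts on at most $k$ spins. If $U^\dagger HU=\sum h'_{p,q}\Gamma^{p,q}$, the stopping criterion of [1] is
$$1-\frac{\sum_q (h'_{0,q})^2}{\sum_{p,q}(h'_{p,q})^2}=\min_{D\ \rm diagonal}\frac{\|U^\dagger HU-D\|_2^2}{\|H\|_2^2}\le\epsilon. \tag{1}$$

Let $H^\uparrow$ be the diagonal matrix listing the eigenvalues of $H$ in increasing order, with spin 0 as the leading bit. Let $D_r$ be the sum of those terms of $H^\uparrow$ that act only on the first $r$ spins. It has at most $2^r$ terms, and its values are the averages of $2^r$ consecutive blocks of eigenvalues.

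The Ising chain of [1], for $n\ge3$ and before scaling, is
$$H_{\rm I}=\sum_i (X_iX_{i+1}+2Z_i)+Y_0Z_1\cdots Z_{n-2}Y_{n-1}.$$
Our statements hold with or without the bond joining spin $n-1$ to spin 0. In both cases $5n\le\|H_{\rm I}\|_2^2\le 5n+1$.

Running times count arithmetic operations and samples from standard distributions. Errors in the output angles add at most linearly, so $O(\log(L/\epsilon))$ bits per angle suffice.

## 3 Results

**Every Hamiltonian can be diagonalized efficiently.** Theorem 2 gives a classical algorithm, with expected running time polynomial in $n$, $L$ and $1/\epsilon$, that outputs a list of rotations. With probability at least $3/4$ their product satisfies
$$\|U^\dagger HU-D_r\|_2^2\le\epsilon,$$
and hence (1). The sizes are given in Table 1.

| Hamiltonian | Rotations | Terms of $D_r$ |
|---|---|---|
| Any sum of $L$ Pauli products | $O((L/\epsilon)^{43})$ | $O(L/\epsilon)$ |
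| $k$-body spins or fermions, any couplings | $O_k(L\epsilon^{-20}+\epsilon^{-44})$ | $O_k(\epsilon^{-1}\log^{2k}(1/\epsilon))$ |
| $H_{\rm I}$, fixed $\epsilon<1/5$ | $\Theta(n)$ | $O(1)$ |

*Table 1: Proven scaling. The second row includes the Heisenberg and Hubbard models on any graph, molecular Hamiltonians and the SYK model.*

The circuit $U$ therefore maps the computational basis to an orthonormal basis of approximate eigenstates, sorted by energy, with average energy variance at most $\epsilon$.

**The spin-z form can be computed.** For $k$-local $H$ and for $H_{\rm I}$, Theorem 3 computes $D_r$ to any fixed accuracy in classical polynomial time. Together with Theorem 2, this settles the existence of a polynomial-time classical diagonalization algorithm for every fixed $k$ and every fixed threshold $\epsilon$.

**Limits.** Theorem 4 shows that the Ising chain needs at least $n-1-\epsilon(5n+1)$ rotations, so linear dependence on $L$ cannot be improved in general. Unless $\mathsf{QMA}=\mathsf{QCMA}$, one cannot replace $\mathrm{poly}(1/\epsilon)$ by $\mathrm{polylog}(1/\epsilon)$, or the Frobenius norm by the operator norm. For general $H$ and inverse-polynomial $\epsilon$, computing the values of $D_r$ is $\mathsf{DQC1}$-hard, although the rotations are still easy to find.

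## 4 Algorithm Design

The algorithm has one parameter $0<\delta\le1/3$, which is an energy resolution. Put
$$m=\lceil\delta^{-8}\rceil,\qquad \nu=\delta^{-4},\qquad \ell=\ln(1/\delta),\qquad r_0=\lceil\log_2(1/\delta)\rceil .$$

If $N<\delta^{-3}$, diagonalize $H$ directly. An $n$-qubit unitary can be compiled in time $\mathrm{poly}(N)$ into $O(N^2)$ CNOT and one-qubit gates [12], each of which is a product of at most three rotations up to a phase. This gives $U^\dagger HU=H^\uparrow$ with $O(\delta^{-6})$ rotations.

Otherwise use the diagonal reference Hamiltonian
$$A_*=\tfrac12I-\sum_{j=0}^{r_0-1}2^{-j-2}Z_j .$$
Its entries increase along the diagonal and are evenly spread over $[0,1]$.

1. Draw $m$ independent uniform Pauli products with independent uniform signs, $P_1,\dots,P_m$. Set $S=m^{-1/2}\sum_aP_a$.
2. For each $A\in\{H,A_*\}$, draw a Poisson process $s_1<s_2<\cdots$ of intensity $1/\delta$ on $[0,\ell]$. Set $u_j=\delta^{-1/2}e^{-s_j}$, and draw independent exponential times $t_j$ of mean $1/(2\delta)$.
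3. For each $j$ in order, write $u_jA+S=\sum_{a=1}^{L'}c_a\Gamma_a$ by joining the two lists of terms. Draw a Poisson number of independent uniform indices $a$, with mean $\nu L't_j$. For each index append the rotation $e^{-i\arcsin(c_a/\nu)\Gamma_a}$. Let $V_A$ be the product of all rotations for $A$, with later factors on the left.
4. Output $U=V_H^\dagger V_{A_*}$.

The algorithm never forms a transformed Hamiltonian and computes no spectral data. Step 3 approximates
$$W_A=\cdots e^{-it_2(u_2A+S)}\,e^{-it_1(u_1A+S)} .$$
As $u$ decreases, $uA+S$ passes from nearly a multiple of $A$ to nearly $S$. Lemma 8 shows that $W_A$ carries the energy ordering of $A$ to that of $S$. Since the same $S$ serves for $H$ and $A_*$, the output matches their two orderings.

Several ingredients are borrowed. Evolution for random times is due to Boixo, Knill and Somma [13], and its Poisson form to Cunningham and Roland [14]. Those analyses follow an eigenspace protected by a gap. Step 3 is the method of Granet and Dreyer [15] with different rates. That random Pauli sums imitate Gaussian random matrices was exploited by Chen et al. [16].

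## 5 Discussion

There is no conflict with the impossibility of generic fast-forwarding [17]. Our bound gives $\|e^{-iHt}-Ue^{-iD_rt}U^\dagger\|_2\le|t|\sqrt\epsilon$, so reaching time $t$ calls for $\epsilon\sim t^{-2}$ and more than $t$ rotations. The criterion (1) is also an average over the spectrum, and it says nothing about an individual ground state.

The exponents in Table 1 are not optimized, and the bounds are not practical. For the Ising chain itself, the exact $O(n\log n)$ circuits of [2, 3] are far better at realistic sizes. What is gained here is that solvability is no longer needed.

Three questions remain open. What is the true exponent of $1/\epsilon$? Does the greedy rule of [1] obey a polynomial bound? Can the rotations generated by $S$, which act on many spins, be replaced by geometrically local ones at no extra cost?

## 6 Conclusion

The polynomial scaling reported in [1] for one solvable chain can be achieved for every Hamiltonian with polynomially many Pauli terms. The rotations are found classically, by a rule that does not depend on the spectrum. For bounded-body interactions at fixed accuracy their number is linear in the number of terms, and the resulting spin-z model has bounded size.

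## A Supplementaries

### A.1 Spectra and Cutoffs

**Definition 1. Quantile Function.** For a possibly random Hermitian matrix $M$, let $Q_M:[0,1]\to\mathbb R$ be the nondecreasing quantile function of its mean spectral measure. We identify a diagonal matrix with the step function on $[0,1]$ that lists its entries. Then $\|\cdot\|_2$ is the $L^2$ norm, $H^\uparrow$ is $Q_H$, and $D_r$ is the orthogonal projection of $Q_H$ onto functions constant on the $2^r$ dyadic intervals. Moreover $Q_{A_*}=A_*$ and $|A_*(p)-p|\le\delta$.

**Lemma 1. Spectral Coupling.** If $M,M'$ are random Hermitian matrices and $f$ is $\Lambda$-Lipschitz on their spectra, then
$$\|f(M)-f(M')\|_{\mathbb E}\le\Lambda\|M-M'\|_{\mathbb E},\qquad \|Q_M-Q_{M'}\|_{L^2}\le\|M-M'\|_{\mathbb E}.$$

*Proof.* Take eigenbases $e_i,e'_j$ and choose the eigenvalue pair $(\lambda_i,\lambda'_j)$ with probability $|\langle e_i,e'_j\rangle|^2/N$. This couples the two spectral measures, and $\|f(M)-f(M')\|_{\mathbb E}^2=\mathbb E(f(\lambda)-f(\lambda'))^2$. The first claim follows. The second holds because the monotone coupling minimizes the mean square distance. ∎

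**Definition 2. Cutoff.** For $0<\epsilon\le1/2$, a number $B\ge1$ is a *cutoff* for $H$ if $\tau(H^2\mathbf 1_{|H|>B})\le\epsilon/400$.

We use the hypercontractive inequality
$$\|M\|_q\le(q-1)^{k/2}\|M\|_2\qquad(q\ge2). \tag{2}$$
It holds for $k$-local Hermitian $M$ by a theorem of Montanaro and Osborne (see [18, Section 3]). It holds for polynomials of degree at most $k$ in Majorana operators by Carlen and Lieb [19].

**Lemma 2. Size of the Cutoff.** The number $\sqrt L$ is always a cutoff. If $\|H\|_q\le q^{k/2}$ for all $q\ge2$, then $e\,(2+\ln(400/\epsilon))^k$ is a cutoff. This covers both cases of (2), and the scaled Ising chain with $k=2$.

*Proof.* First, $\|H\|\le\sum|h_{p,q}|\le\sqrt L$. Next take $q=2+\ln(400/\epsilon)\ge4$ and $B=eq^k$. Since $q/2\le q-2$,
$$\tau(H^2\mathbf 1_{|H|>B})\le q^{kq/2}B^{2-q}\le e^{2-q}=\epsilon/400 .$$
Finally, $H_{\rm I}$ is a 2-local operator plus one Pauli product orthogonal to it. Hence $\|H_{\rm I}\|_q\le(q-1)\|H_{\rm I}\|_2+1\le q\|H_{\rm I}\|_2$. ∎

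### A.2 Random Pauli Sums

From here through Theorem 1 we assume $N\ge\delta^{-3}$. Let $P$ be a further independent signed uniform Pauli product. Orthonormality and completeness of the Pauli products give, for fixed $M,M'$,
$$\mathbb E_P\,\tau(PMPM')=\tau(M)\tau(M'),\qquad \mathbb E_P|\tau(PM)|^2=N^{-2}\|M\|_2^2 . \tag{3}$$
Put $\eta=m^{-1/2}$ and $S_t=S-(1-t)\eta P_1$ for $0\le t\le1$. Then $S_0$ is independent of $P_1$, and $\|S_t\|_{\mathbb E}\le\|S\|_{\mathbb E}=1$. We write $\partial_P$ for the derivative in the direction $P$.

**Lemma 3. Integration by Parts.** For a smooth matrix-valued function $M$ of a Hermitian matrix, define
$$\Delta(M)=\mathbb E\,\tau(SM(S))-\mathbb E\,\tau(P\,\partial_PM(S)).$$
Then
$$|\Delta(M)|\le\frac1m\int_0^1\mathbb E\Big(\|\partial_{P_1}^3M(S_t)\|_1+\|\partial_{P_1}^2\partial_PM(S_t)\|_1\Big)dt .$$

*Proof.* By symmetry among the $P_a$, we have $\mathbb E\tau(SM(S))=\eta^{-1}\mathbb E\tau(P_1M(S_0+\eta P_1))$. Expand in $\eta$ to second order, with integral remainder. The terms of order zero and two are odd in $P_1$ and have mean zero. The term of order one gives $\mathbb E\tau(P\partial_PM(S_0))$, and the remainder is bounded by the first summand.

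Now expand $\partial_PM(S_0+\eta P_1)$ to first order. The linear term has mean zero, and the remainder is bounded by the second summand. ∎

**Definition 3. Energy Windows.** Fix any deterministic Hermitian $A_0$ and let $K=A_0+S$. For $z=x+i\delta$ put
$$G=(K-z)^{-1},\qquad \Pi=\operatorname{Im}G=\omega(K-x),\qquad \omega(y)=\frac{\delta}{y^2+\delta^2}.$$
Write $\hat g=\tau(G)=\hat a+i\hat b$ and $g=\mathbb E\hat g=a+ib$. For Hermitian $M$ define
$$\mathcal V_x(M)=\mathbb E\,\tau(M\Pi M\Pi)=\|\Pi^{1/2}M\Pi^{1/2}\|_{\mathbb E}^2 .$$

We will use $\|G\|\le1/\delta$, $\ \mathbb E\|G\|_2^2=b/\delta$ and $\int b\,dx=\pi$. For the resolvent of any Hermitian matrix, $\int GG^\dagger dx=(\pi/\delta)I$. So for $M$ independent of $x$,
$$\int\|MG\|_2^2\,dx=\frac\pi\delta\|M\|_2^2 . \tag{4}$$

The next lemma is a finite-size form of the density bound for free convolution with a semicircle [20].

**Lemma 4. Bounded Density.** For all $x$, $\mathbb E|\hat g-g|^2\le4\delta^2$ and $b\le4$. Also $\int\mathbb E|\hat g-g|^2dx\le4\pi\delta^3$.

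*Proof.* Let $G_0=(A_0+S_0-z)^{-1}$. Then
$$G=G_0-\eta G_0P_1G_0+\eta^2G_0P_1G_0P_1G .$$
The Efron–Stein inequality and (3) give
$$\mathbb E|\hat g-g|^2\le m\,\mathbb E|\tau(G)-\tau(G_0)|^2\le2\big(N^{-2}\delta^{-2}+m^{-1}\delta^{-4}\big)\mathbb E\|G_0\|_2^2\le4\delta^4\,\mathbb E\|G_0\|_2^2 .$$
Both variance bounds follow, the integrated one by (4).

Let $G_*=(A_0-z-g)^{-1}$. This matrix is deterministic and $\|G_*\|\le1/b$. Multiplying $(A_0-z)G+SG=I$ on the left by $G_*$ gives $G+gG_*G+G_*SG=G_*$. Since $\partial_PG=-GPG$, equation (3) gives
$$\mathbb E\tau(SGG_*)=-\mathbb E[\hat g\,\tau(GG_*)]+\Delta(GG_*).$$
Therefore
$$g=\tau(G_*)+\mathbb E[(\hat g-g)\tau(GG_*)]-\Delta(GG_*).$$
The middle term is at most $2\|G_*\|$ in modulus. By Lemma 3 the last is at most $12m^{-1}\delta^{-4}\|G_*\|\le12\|G_*\|$. Thus $b\le|g|\le15/b$. ∎

The following lemma is the ergodicity estimate. It says that $S$, compressed to a narrow energy window of $K$, is close to a scalar. It is an averaged relative of eigenstate thermalization for Wigner matrices [21]. Without the scalar correction the integral below can be of order $1/\delta$.

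**Lemma 5. Window Variance.** Let $T=S+2a(x)I$. Then $\int\mathcal V_x(T)\,dx\le C$, uniformly in $A_0$.

*Proof.* **Main terms.** Fix $x$ and treat $a$ as a constant. We have $\partial_P\Pi=-(GPG-G^\dagger PG^\dagger)/2i$ and $\partial_PT=P$. By (3),
$$\mathbb E_P\,\tau\big(P\,\partial_P(\Pi T\Pi)\big)=\hat b^2-2\tau\big(T\Pi\operatorname{Im}(\hat gG)\big).$$
Here $\operatorname{Im}(\hat gG)=\hat a\Pi+\hat b\operatorname{Re}G$ and $2\Pi\operatorname{Re}G=\operatorname{Im}G^2$. Since $\mathcal V_x(T)=\mathbb E\tau(S\Pi T\Pi)+2a\,\mathbb E\tau(T\Pi^2)$, we obtain
$$\mathcal V_x(T)=\mathbb E\Big[\hat b^2-2(\hat a-a)\tau(T\Pi^2)-\hat b\operatorname{Im}\tau(TG^2)\Big]+\Delta(\Pi T\Pi). \tag{5}$$

Similarly $\mathbb E_P\tau(P\partial_PG^2)=-2\hat g\,\tau(G^2)$. Writing $g'=dg/dz=\mathbb E\tau(G^2)$, this gives
$$\mathbb E\tau(TG^2)=-2ib\,g'-2\,\mathbb E[(\hat g-g)\tau(G^2)]+\Delta(G^2). \tag{6}$$

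In the third term of (5) write $\hat b=b+(\hat b-b)$ and insert (6). Both $|\tau(T\Pi^2)|$ and $|\tau(TG^2)|$ are at most $\|TG\|_2/\delta$, and $|\tau(G^2)|\le\|G\|_2/\delta$. Using $b\le4$, we get
$$\begin{aligned}\mathcal V_x(T)\le{}&\mathbb E\hat b^2+2b^2\operatorname{Re}g'+\frac C\delta\,\mathbb E\big[|\hat g-g|\,(\|TG\|_2+\|G\|_2)\big]\\&+4|\Delta(G^2)|+|\Delta(\Pi T\Pi)| .\end{aligned} \tag{7}$$

**Integration of the first two terms.** Lemma 4 gives $\int b^2dx\le4\pi$ and $\int\mathbb E\hat b^2dx\le C$. The Cauchy–Riemann equations give
$$\int b^2\operatorname{Re}g'\,dx=\frac13\,\frac{d}{dy}\int b(x+iy)^3dx\,\Big|_{y=\delta}\le0 .$$
The sign holds because raising $y$ convolves $b$ with a Poisson kernel, which cannot increase its $L^3$ norm.

**The third term.** The function $g^2$ is analytic in the upper half-plane and decays as $|z|^{-2}$, so $\int g^2dx=0$. Hence $\int a^2dx=\int b^2dx\le4\pi$. By (4),
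$$\mathbb E\int\|TG\|_2^2\,dx\le\frac{2\pi}\delta+\frac8\delta\int a^2b\,dx\le\frac C\delta .$$
By Cauchy–Schwarz and Lemma 4, the third term of (7) integrates to at most $C\delta^{-1}\delta^{3/2}\delta^{-1/2}=C$.

**The remainders.** Evaluate resolvents and $T$ at $S_t$, keeping the number $a$ unchanged. A third derivative of $G^2$ or $\Pi T\Pi$ is a sum of boundedly many words in $G$, $G^\dagger$, Pauli products and at most one $T$. Each word has at most five resolvents and begins and ends with one. Any factor $T$ is followed by a resolvent, and $\|TG^\dagger\|_2=\|TG\|_2$. By Hölder's inequality and $|a|\le1/\delta$, each word has $\|\cdot\|_1$ norm at most
$$C\delta^{-3}\|G\|_2\big(\|S_tG\|_2+\delta^{-1}\|G\|_2\big).$$
By (4), the expected integral of this expression is at most $C\delta^{-5}$. Lemma 3 now bounds the integrals of the last two terms of (7) by $Cm^{-1}\delta^{-5}\le C$. ∎

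### A.3 Conservation of the Spectral Rank

Let $A$ be Hermitian with $\|A\|_2\le1$, and let $K_u=uA+S$ for $u\ge0$. We apply Section A.2 with $A_0=uA$.

**Definition 4. Rank Operator.** Put $\chi=(2\delta/\pi)^{1/2}\omega$ and $\rho=\chi^2$. Direct integration shows that $\rho$ is an even probability density of variance $\delta^2$, and that
$$\int\chi(y-x)\chi(y'-x)\,dx=\psi(y-y'),\qquad \psi(y):=\frac{4\delta^2}{4\delta^2+y^2}. \tag{8}$$
Let $\Theta$ be the distribution function of $\rho$, and set
$$w_u(x)=\mathbb E\,\tau\big(\rho(K_u-x)\big),\qquad F_u(y)=\int w_u(x)\Theta(y-x)\,dx,\qquad R_u=F_u(K_u).$$

Thus $F_u$ is a smoothed distribution function of the mean spectrum of $K_u$. The *rank operator* $R_u$ has spectrum in $[0,1]$, and $R_0$ does not depend on $A$. Since $\rho\le(2/\pi)\omega$, Lemma 4 gives
$$0<w_u\le3,\qquad 0\le F_u'\le3 .$$
Because $S$ takes finitely many values, these objects are smooth in $u$ and we may differentiate under the integrals.

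Matrix entries below refer to an eigenbasis of $K_u$, with eigenvalues $\lambda_i$. Let $\Psi$ multiply the $(i,j)$ entry by $\psi(\lambda_i-\lambda_j)$. For the inner product $\langle M,M'\rangle=\operatorname{Re}\mathbb E\tau(M^\dagger M')$ we have $0\le\Psi\le1$.

**Lemma 6. Small Low-Frequency Part.** For $u>0$, the derivative $\dot R=dR_u/du$ satisfies
$$\langle\dot R,\Psi\dot R\rangle\le C\delta/u^2,\qquad \|\dot R\|_{\mathbb E}\le C\min(1,1/u).$$

*Proof.* Define the mean velocity of the levels near $x$ by
$$v(x)=\frac{\mathbb E\tau(A\rho(K_u-x))}{w_u(x)}=\frac{\mathbb E\tau(A\Pi^2)}{\mathbb E\tau(\Pi^2)}.$$
Then $\partial_uw_u=-\partial_x(w_uv)$. Integration by parts gives $\partial_uF_u(y)=-\int w_u(x)v(x)\rho(y-x)\,dx$.

For $i\ne j$, the entry $\dot R_{ij}$ equals $A_{ij}$ times a divided difference of $F_u$. Hence $|\dot R_{ij}|\le3|A_{ij}|$. On the diagonal,
$$\dot R_{ii}=F_u'(\lambda_i)A_{ii}+\partial_uF_u(\lambda_i)=\int w_u(x)\rho(\lambda_i-x)\,(A_{ii}-v(x))\,dx .$$
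Use (8) off the diagonal and Cauchy–Schwarz on it. For all $i,j$ we obtain
$$\psi(\lambda_i-\lambda_j)|\dot R_{ij}|^2\le9\int\chi(\lambda_i-x)\chi(\lambda_j-x)\,|(A-v(x)I)_{ij}|^2dx .$$
Summing and taking expectations,
$$\langle\dot R,\Psi\dot R\rangle\le\frac{18\delta}{\pi}\int\mathcal V_x(A-v(x)I)\,dx . \tag{9}$$

The number $v(x)$ minimizes the quadratic function $c\mapsto\mathcal V_x(A-cI)$. We may therefore replace it in (9) by any real $c(x)$.

First take $c=(x+2a)/u$, so that $A-cI=((K_u-x)-T)/u$. Since $y^2\omega(y)^2\le\delta\omega(y)$, we have $\mathcal V_x(K_u-x)\le\delta b$. Lemma 5 then gives
$$\langle\dot R,\Psi\dot R\rangle\le\frac{36\delta}{\pi u^2}\int\big(\delta b+\mathcal V_x(T)\big)dx\le\frac{C\delta}{u^2}.$$
Taking $c=0$ instead gives $\langle\dot R,\Psi\dot R\rangle\le9\langle A,\Psi A\rangle\le9$.

Since $\psi(0)=1$, these two bounds control the diagonal part of $\dot R$. Off the diagonal $A_{ij}=-S_{ij}/u$, so that part has norm at most $3\min(1,1/u)$. ∎

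**Lemma 7. Energy from Rank.** If $f:[0,1]\to\mathbb R$ is $\Lambda$-Lipschitz and $u>0$, then
$$\|f(R_u)-A\|_{\mathbb E}\le\|f-Q_A\|_{L^2}+2/u+8\Lambda\delta .$$

*Proof.* Let $\xi$ follow the mean spectral measure of $K_u$, and let $\zeta$ be independent with density $\rho*\rho$. Then $F_u(y)=\Pr(\xi+\zeta\le y)$. For $t\ge0$, Cantelli's inequality gives
$$\Pr(\pm\zeta\ge t)\le\frac{2\delta^2}{t^2+2\delta^2}\le2\delta\,\omega(t).$$
Since $\mathbb E\,\omega(\xi-y)=b(y)\le4$, it follows that
$$\Pr(\xi\le y)-8\delta\le F_u(y)\le\Pr(\xi<y)+8\delta .$$
Put $Q=Q_{K_u}$ and $y=Q(p)$. Then $|F_u(Q(p))-p|\le8\delta$, and so
$$\|f(R_u)-K_u/u\|_{\mathbb E}=\|f\circ F_u\circ Q-Q/u\|_{L^2}\le8\Lambda\delta+\|f-Q_A\|_{L^2}+\|Q_A-Q/u\|_{L^2}.$$
Finally $\|A-K_u/u\|_{\mathbb E}=1/u$. By Lemma 1 this also bounds the last term. ∎

**Lemma 8. Adiabatic Transport of the Rank.** Let $R^A$ denote $R_u$ at $u=\delta^{-1/2}$, and let $W_A$ be as in Section 4. Then
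$$\|W_AR^AW_A^\dagger-R_0\|_{\mathbb E}\le C\ell\sqrt\delta .$$

*Proof.* Put $u(s)=\delta^{-1/2}e^{-s}$ and $R(s)=R_{u(s)}$. Primes denote $d/ds$. Lemma 6 gives
$$\langle R',\Psi R'\rangle\le C\delta,\qquad\|R'\|_{\mathbb E}\le C . \tag{10}$$

Let $W(s)$ be the product of those factors of $W_A$ with $s_j\le s$. Put $M(s)=W(s)R^AW(s)^\dagger$, and let $\bar M=\mathbb E[M\mid S]$. A Poisson point falls in an interval $ds$ at rate $1/\delta$, independently of the past. Hence
$$\bar M'=\delta^{-1}(\Phi-1)\bar M,$$
where $\Phi$ averages conjugation by $e^{-itK_{u(s)}}$ over the exponential time $t$. The map $\Phi$ multiplies the $(i,j)$ entry by $2\delta/(2\delta+i(\lambda_i-\lambda_j))$. The real part of this multiplier is $\psi(\lambda_i-\lambda_j)$. Both $\Phi$ and its adjoint fix $R(s)$.

Set $E=\bar M-R$ and $\mathcal D=\langle E,(1-\Psi)E\rangle\ge0$. The norm of $M$ is constant and $\langle\bar M',R\rangle=0$. Therefore
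$$\big(\|M-R\|_{\mathbb E}^2\big)'=-2\langle E,R'\rangle,\qquad \big(\|E\|_{\mathbb E}^2\big)'=-2\mathcal D/\delta-2\langle E,R'\rangle .$$
Split $R'=\Psi R'+(1-\Psi)R'$. Cauchy–Schwarz for these two positive forms, together with (10), gives
$$|\langle E,R'\rangle|\le C\sqrt\delta\,\|E\|_{\mathbb E}+C\sqrt{\mathcal D}.$$
Thus $y=\|M-R\|_{\mathbb E}^2+\|E\|_{\mathbb E}^2$ satisfies $y(0)=0$ and
$$y'\le C\sqrt{\delta y}+C\sqrt{\mathcal D}-2\mathcal D/\delta\le C\sqrt{\delta y}+C\delta .$$
Its maximum $y_*$ on $[0,\ell]$ obeys $y_*\le C\ell\sqrt{\delta y_*}+C\ell\delta$. Since $\ell\ge1$, we get $y_*\le C\ell^2\delta$.

The path ends at $u(\ell)=\sqrt\delta$, and $\|R_{\sqrt\delta}-R_0\|_{\mathbb E}\le C\sqrt\delta$ by Lemma 6. ∎

### A.4 Diagonalization by Rotations

**Lemma 9. Compilation.** Let $W=W_H^\dagger W_{A_*}$. The output $U$ of steps 1–4 satisfies
$$\|U^\dagger HU-W^\dagger HW\|_{\mathbb E}\le4\sqrt\delta .$$
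The expected number of rotations is $O(\ell(L\delta^{-6}+\delta^{-14}))$.

*Proof.* Condition on steps 1 and 2, and let $\phi_a=\arcsin(c_a/\nu)$. The product of rotations for one index $j$ has mean
$$\exp\Big(\nu t_j\sum_a(e^{-i\phi_a\Gamma_a}-I)\Big)=e^{-\alpha_j}e^{-it_j(u_jA+S)},$$
where
$$0\le\alpha_j=\nu t_j\sum_a(1-\cos\phi_a)\le\frac{t_j}{\nu}\sum_ac_a^2\le\frac{t_j(u_j^2+1)}{\nu}.$$
These products are conditionally independent. So $U$ has conditional mean $e^{-\alpha}W$, where $\alpha$ is the sum of the $\alpha_j$ for both choices of $A$. Consequently $(U-W)(U-W)^\dagger$ has conditional mean $2(1-e^{-\alpha})I$. This gives
$$\|U^\dagger HU-W^\dagger HW\|_{\mathbb E}\le2\|H(U-W)\|_{\mathbb E}\le2\sqrt{2\,\mathbb E\alpha}.$$
Each choice of $A$ accumulates expected evolution time $1/(2\delta^2)$ per unit of $s$. Thus
$$\mathbb E\alpha\le\frac1{\nu\delta^2}\int_0^\ell(u(s)^2+1)\,ds\le\delta^2\Big(\frac1{2\delta}+\ell\Big)\le2\delta .$$
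The expected number of rotations is at most $\nu(L+r_0+1+2m)\,\ell/(2\delta^2)$. ∎

**Theorem 1. Sorting the Spectrum.** For every $\Lambda$-Lipschitz $f:[0,1]\to\mathbb R$, the output of steps 1–4 satisfies
$$\|U^\dagger HU-H^\uparrow\|_{\mathbb E}\le2\|f-Q_H\|_{L^2}+C(1+\Lambda)\sqrt\delta\,\ln(1/\delta).$$

*Proof.* Apply Lemma 8 to $H$ and to $A_*$. The operator $R_0$ is the same in both cases, so
$$\|W^\dagger R^HW-R^{A_*}\|_{\mathbb E}\le C\ell\sqrt\delta .$$
Lemma 7 for $A_*$, with the identity function, gives $\|R^{A_*}-A_*\|_{\mathbb E}\le2\sqrt\delta+9\delta$. By Lemma 1,
$$\|W^\dagger f(R^H)W-f(A_*)\|_{\mathbb E}\le C\Lambda\ell\sqrt\delta .$$
By Lemma 7 for $H$ and by Definition 1,
$$\|f(R^H)-H\|_{\mathbb E}\le\|f-Q_H\|_{L^2}+2\sqrt\delta+8\Lambda\delta,$$
$$\|f(A_*)-H^\uparrow\|_2\le\|f-Q_H\|_{L^2}+\Lambda\delta .$$
Add the last three inequalities and apply Lemma 9. ∎

**Theorem 2. Polynomial Diagonalization.** Let $H$ have $L$ terms and $\|H\|_2=1$. Let $0<\epsilon\le1/2$, let $B$ be a cutoff, and put $\beta=B^2/\epsilon$. Run the algorithm of Section 4 with
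$$\delta=c\,\beta^{-3}(\ln2\beta)^{-2},$$
where $c$ is a sufficiently small absolute constant. Its expected running time is polynomial in $n$, $L$ and $\beta$. With probability at least $3/4$ it outputs $O(L\beta^{19}+\beta^{43})$ rotations whose product satisfies
$$\|U^\dagger HU-D_r\|_2^2\le\epsilon,$$
where $r=\min(n,\lceil\log_2(1600\beta)\rceil)$.

*Proof.* Put $\epsilon_0=\sqrt\epsilon/20$, and let $J$ be the least power of two with $J\ge1600\beta$. Let $Q_B$ be $Q_H$ clipped to $[-B,B]$, so that $\|Q_H-Q_B\|_{L^2}\le\epsilon_0$.

Divide $[0,1]$ into $J$ equal intervals. The increments $o_j$ of $Q_B$ over them sum to at most $2B$. Any function that stays, on each interval, between the endpoint values of $Q_B$ is therefore within
$$\Big(\sum_jo_j^2/J\Big)^{1/2}\le2B/\sqrt J\le\epsilon_0$$
of $Q_B$ in $L^2$.

Taking a step function shows that $\|H^\uparrow-D_r\|_2\le2\epsilon_0$. When $r=n$ this is trivial, since $D_n=H^\uparrow$. Taking the piecewise linear interpolant $f$ gives
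$$\|f-Q_H\|_{L^2}\le2\epsilon_0,\qquad \Lambda\le2BJ\le C\sqrt\epsilon\,\beta^{3/2}.$$

If $N<\delta^{-3}$, the direct branch of the algorithm proves the claim. Otherwise, for small enough $c$, the last term in Theorem 1 is at most $\epsilon_0$. Hence $\|U^\dagger HU-D_r\|_{\mathbb E}\le7\epsilon_0$. By Markov's inequality the squared error exceeds $\epsilon$ with probability at most $49/400<1/8$.

By Lemma 9 the expected number of rotations is $O(L\beta^{19}+\beta^{43})$. The actual number exceeds eight times its mean with probability at most $1/8$. Each rotation is generated in polynomial time. ∎

The upper bounds in Table 1 follow by inserting the cutoffs of Lemma 2.

### A.5 Computing the Spin-z Form

The replacement of weakly coupled spins by classical signs in the next proof is the invariance principle of Qin and Yao [22] and Dong et al. [23]. We include the short argument for the form we need.

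**Theorem 3. Classical Computation of $D_r$.** Let $H$ be $k$-local, or the scaled Ising chain with $k=2$. Choose $r$ as in Theorem 2, with the $k$-dependent cutoff of Lemma 2. In time $\mathrm{poly}(n,L)\,2^{O_k(\epsilon^{-9})}$, a classical randomized algorithm outputs a spin-z Hamiltonian $\hat D$ on the first $r$ spins such that $\|\hat D-D_r\|_2^2\le\epsilon$ with probability at least $9/10$.

*Proof.* Let $I_i$ be the sum of the squared coefficients of the terms acting on spin $i$. Then $\sum_iI_i\le k$. For $0<\sigma<1$ put $\theta=\sigma^{18}$. At every spin with $I_i<\theta$, replace $X_i,Y_i,Z_i$ by three independent uniform signs. The result is a random matrix on at most $k/\theta$ spins.

Make these replacements one spin at a time. A random sign can be represented by $Z$ on a new spin, so (2) applies to every intermediate operator. One replacement changes $M_0+M_1$ into $M_0+M_1'$, where $M_1$ collects the terms acting on spin $i$.

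Expand $\tau(e^{it(M_0+sM_1)})$ and $\tau(e^{it(M_0+sM_1')})$ at $s=0$. The terms of order at most two agree, because $X,Y,Z$ and the three signs have the same first and second moments. By Duhamel's formula, Hölder's inequality and (2), both third derivatives are at most $C_k|t|^3I_i^{3/2}$. Summing over spins, the characteristic function of the mean spectral measure changes by at most $C_k|t|^3\sqrt\theta$.

Draw $\lceil1/\theta\rceil$ independent samples of the small matrix and diagonalize them. Let $\hat\mu$ be the average of their spectral measures, with quantile function $\hat Q$. At each $t$, the characteristic functions of $\hat\mu$ and of the spectral measure of $H$ differ in expectation by at most $C_k\sqrt\theta(1+|t|^3)$.

Convolve both measures with a Gaussian of variance $\sigma^2$, and call the densities $\hat\varphi$ and $\varphi$. Fourier inversion gives $\mathbb E|\hat\varphi(y)-\varphi(y)|\le C_k\sqrt\theta\,\sigma^{-4}=C_k\sigma^5$. By (2), both densities have expected fourth moment at most $C_k$. A maximal coupling of them has mean square distance at most $2\int y^2|\hat\varphi-\varphi|\,dy$. Splitting this integral at $|y|=1/\sigma$ bounds its expectation by $C_k\sigma^2$.

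Each convolution moves a quantile function by at most $\sigma$ in $L^2$. Hence $\mathbb E\|\hat Q-Q_H\|_{L^2}^2\le C_k\sigma^2$. Choose $\sigma^2=\epsilon/(10C_k)$, and let $\hat D$ list the averages of $\hat Q$ over the $2^r$ dyadic intervals. Averaging contracts the $L^2$ norm, so Markov's inequality gives the claim. A Walsh–Hadamard transform of length $2^r$ yields the coefficients of $\hat D$.

For the Ising chain, drop the single long term. By Lemma 1 this moves $Q_H$ by at most $(5n)^{-1/2}$, which is negligible unless $n=O(1/\epsilon)$. In that case diagonalize directly. ∎

### A.6 Lower Bounds

**Theorem 4. Limits of Diagonalization.**

(a) A product of $n_{\rm rot}$ rotations satisfying (1) for $H_{\rm I}$ has $n_{\rm rot}\ge n-1-\epsilon(5n+1)$.

(b) Suppose every 2-local $H$ can be diagonalized in the sense of (1) by $\mathrm{poly}(n,\log(1/\epsilon))$ rotations, or to operator-norm error $\epsilon$ by $\mathrm{poly}(n,1/\epsilon)$ rotations. Then $\mathsf{QMA}=\mathsf{QCMA}$.

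(c) For general $H$ and inverse-polynomial $\epsilon$, it is $\mathsf{DQC1}$-hard to compute a diagonal $\hat D$ on $O(\log(L/\epsilon))$ spins with $\|\hat D-H^\uparrow\|_2^2\le\epsilon$.

*Proof.* (a) Let $\mathcal S\subseteq\mathbb F_2^n$ be the span of the $p$-labels of the rotation generators, so that $\dim\mathcal S\le n_{\rm rot}$. The span of $\{\Gamma^{p,q}:p\in\mathcal S\}$ is an algebra containing $U$, $U^\dagger$ and every diagonal $D$. It therefore contains $UDU^\dagger$.

The bonds $X_iX_{i+1}$ with $0\le i\le n-2$ have linearly independent $p$-labels. At least $n-1-n_{\rm rot}$ of them are thus orthogonal to this algebra. Hence $\|H_{\rm I}-UDU^\dagger\|_2^2\ge n-1-n_{\rm rot}$, while (1) bounds the left side by $\epsilon(5n+1)$ for the best $D$.

(b) Since $\|M\|\le2^{n/2}\|M\|_2$, the first assumption implies the second. Under the second, $U$ maps a basis state minimizing $D$ to a state with energy within $2\epsilon$ of the ground energy. That basis state and the list of rotations, with rounded angles, form a classical witness for the 2-local Hamiltonian problem. This problem is $\mathsf{QMA}$-complete [24].

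(c) Estimating $\operatorname{Re}\tau(V)$ to inverse-polynomial additive error, for a circuit $V=V_J\cdots V_1$ of two-qubit gates, is $\mathsf{DQC1}$-complete [25]. We use a clock construction of the kind in [26]. Pad the circuit so that $J\ge4$ is a power of two, and set
$$\mathcal U=\sum_{j=0}^{J-1}|j+1\bmod J\rangle\langle j|\otimes V_{j+1},\qquad H=\tfrac12(\mathcal U+\mathcal U^\dagger).$$
Then $H$ has $O(J^2)$ Pauli terms, $\|H\|\le1$ and $\|H\|_2^2=1/2$. For the Chebyshev polynomial $\mathsf T_J$,
$$\tau(\mathsf T_J(H))=\operatorname{Re}\tau(\mathcal U^J)=\operatorname{Re}\tau(V).$$
Extended by constants outside $[-1,1]$, $\mathsf T_J$ is $J^2$-Lipschitz. Averaging it over the polynomially many values of $\hat D$ therefore gives $\operatorname{Re}\tau(V)$ to within $J^2\sqrt\epsilon$. ∎
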